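# Critical forcing and stable travelling multibreathers in the driven, damped Fermi–Pasta–Ulam chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the infinite Fermi–Pasta–Ulam (FPU) chain with weak damping $\gamma$, forced by a travelling wave of frequency $\omega$ and wavenumber $0<p<\pi$. Working with the full equations of motion, we find the leading term of the critical forcing of the driven mode in closed form. It corrects the rotating-wave prediction and includes an umklapp instability. For $\omega$ slightly above the frequency of that mode, we prove that every stable pulse of the driven, damped nonlinear Schrödinger (NLS) equation gives a one-parameter family of exact travelling solutions of the chain. They exist for all times, share one velocity, and attract nearby solutions exponentially in the comoving frame. Stable travelling multibreathers with any number of peaks follow.

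## 1. Introduction

Since the work of Fermi, Pasta and Ulam [1], anharmonic chains have been used to study how energy spreads or concentrates among many degrees of freedom. Short-wave excitations tend to concentrate into moving breathers, which in an isolated chain eventually decay [2]. Forcing and damping can sustain such objects. Khomeriki, Lepri and Ruffo examined this for the zone-boundary mode [3], and then for a travelling force with $\pi/2<|p|<\pi$ [4] (see also the review [5]). In Ref. [4] they computed a critical forcing in the rotating-wave approximation. They also observed travelling multibreathers numerically, and suggested describing them by solitons of the driven, damped NLS equation, also called the Lugiato–Lefever equation.

Several parts of this picture have since been made rigorous. Periodic travelling waves of forced, damped FPU lattices were constructed in Ref. [6]. For the Hamiltonian chain, Iooss and James obtained travelling breathers on small nondecaying tails [7]. Envelope equations have been justified on finite time intervals, for the Hamiltonian FPU chain [8] and for a driven $\phi^4$ field [9]. For the Lugiato–Lefever equation itself, Bengel [10] and Bengel and de Rijk [11] proved that stable pulses and multipulses exist. For moving breathers in dissipative lattices the evidence we know of is numerical [4,12].

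Passing from the envelope equation to the infinite chain for all times meets three obstacles. The driving frequency lies inside the phonon band. Long waves relax only diffusively, so there is no spectral gap. Finally, the lattice has no continuous translation symmetry that would fix a profile and a speed.

In this paper we overcome these obstacles at weak damping. The threshold mechanism is the classical parametric one [13]. We also borrow moving exponential weights [14], local smoothing [15], a norm on the supremum of the Fourier transform [16], invariant cones [17] and Poincaré's rotation-number argument.

Section 2 determines the critical forcing (Theorem 1). Section 3 constructs the multibreathers and proves their stability (Theorem 2). Section 4 summarizes the results and their limits.

## 2. Stability of the forced wave

With $r_n=u_{n+1}-u_n$, the equations of motion are

$$\ddot u_n=(r_n+r_n^3)-(r_{n-1}+r_{n-1}^3)-\gamma\dot u_n+f\cos(\omega t+pn),\qquad n\in\mathbb Z. \tag{1}$$

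We fix $0<p<\pi$; negative $p$ follows by reflection. The state is $x=(r,v)$ with $v=\dot u$. We write

$$\Omega(k)=2|\sin(k/2)|,\quad \omega_p=\Omega(p),\quad c=\cos(p/2),\quad \mu=\gamma/2,\quad \theta=\omega t+p(n+\tfrac12).$$

Let $(Sw)_n=w_{n+1}$, $D=S-1$, $D_-=1-S^{-1}$ and $\Delta=DD_-$. Functions of $k\in(0,2\pi)$ act as multipliers on $\hat w(k)=\sum w_ne^{-ikn}$. Constants $C$ never depend on $\gamma$.

If $W$ solves

$$\ddot W+\gamma\dot W=\Delta W+(\Delta W)^3+(f/\omega_p)\sin\theta, \tag{2}$$

then $x[W]=(\Delta W,D_-\dot W)$ solves (1). The *$p$-mode* $x_\infty=x[W_\infty]$ is the small solution that depends only on $\theta$ and contains only odd harmonics. The harmonics of its strain obey

$$r_m=\frac{\Omega(mp)^2}{m^2\omega^2-\Omega(mp)^2-i\gamma m\omega}\,\Big(r^3+\frac f{\omega_p}\sin\theta\Big)_m . \tag{3}$$

Suppose that $m\omega\ne\Omega(mp)$ for all odd $m\ge1$. Then the prefactors are bounded uniformly in $\gamma$. For $f=O(\gamma^{1/2})$, a contraction argument in the algebra of absolutely convergent Fourier series gives

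$$r_\infty=\operatorname{Re}(Ae^{i\theta})+O(f^3),\qquad |A|=\frac{\omega_pf}{|\omega^2-\omega_p^2|}\,(1+O(\gamma)).$$

All perturbations below satisfy an equation of the form

$$\dot r=Dv,\qquad \dot v=D_-(r+qr+g)-\gamma v, \tag{4}$$

with a real potential $q$ and a source $g$. The multiplier $e^{ik/2}$ maps real sequences to imaginary ones. Hence $z=r+e^{ik/2}v$ satisfies $\|z\|_2=\|x\|_2$ and

$$\dot z=i\Omega\,(z+q\operatorname{Re}z+g)-\mu(z-\bar z). \tag{5}$$

We use two norms:

$$\|w\|=\|w\|_2+\gamma^{1/4}\|\hat w\|_\infty,\qquad |w|_\xi=\|e^{-a(n+ct-\xi)}w\|_2,\quad a=a_0\gamma . \tag{6}$$

The weight moves with the group velocity $-c$. Bounded multipliers, conjugation and multiplication by plane waves are bounded in $\|\cdot\|$. Young's inequality gives $\|ww'\|\le\|w\|_2\|w'\|$.

**The resonance.** Linearization at the $p$-mode gives the potential

$$q_\infty=3r_\infty^2=2b+2b\cos2\theta'+O(\gamma^2),\qquad b=\tfrac34|A|^2,\quad\theta'=\theta+\arg A . \tag{7}$$

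It pumps the pairs $k,\,2p-k$ for which $\Omega(k)+\Omega(2p-k)=2\omega$. Let $G(\omega)$ be the maximum of $\sqrt{\Omega(k)\Omega(2p-k)}$ over these pairs.

Put $k=p+\kappa$ with $0\le\kappa\le\pi$. The sum of the two frequencies is $2\omega_p\cos(\kappa/2)$ for $\kappa\le p$ (normal pairs), and $4c\sin(\kappa/2)$ for $\kappa\ge p$ (umklapp pairs). Their product is $2|\cos\kappa-\cos p|$. Therefore, for $\sin p<\omega<\max(\omega_p,2c)$,

$$G=\frac{2}{\varpi}\sqrt{\omega^2-\sin^2p}, \tag{8}$$

where $\varpi$ is the smallest of the numbers $\omega_p,\,2c$ that is at least $\omega$. The balance $bG=\gamma$ defines

$$f_{cr}=\frac{|\omega^2-\omega_p^2|}{\omega_p}\left(\frac{2\gamma\,\varpi}{3\sqrt{\omega^2-\sin^2p}}\right)^{1/2}. \tag{9}$$

**Theorem 1.** *Let $\sin p<\omega<\max(\omega_p,2c)$. Exclude the finitely many values $\omega=2c$ and $\omega=\Omega(mp)/m$ with $m$ odd. For each $\eta\in(0,1)$ there are $C,\delta>0$ such that the following holds for small $\gamma$.*

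*(i) If $f\le(1-\eta)f_{cr}$ and $\|x(0)-x_\infty(0)\|\le\delta\gamma^{1/2}$, then $\|x(t)-x_\infty(t)\|\le C\|x(0)-x_\infty(0)\|$ for all $t\ge0$.*

*(ii) If $(1+\eta)f_{cr}\le f\le f_{cr}/\eta$, the linearized equation has a solution that is bounded in $n$ and grows exponentially at the rate $\frac\gamma2\big[(f/f_{cr})^2-1+o(1)\big]$.*

The following estimates are needed here and in Section 3.

**Lemma 1.** *Let $\gamma\to0$ and $\omega\to\omega_0>\sin p$. Let $q=q_\infty$ have the form (7), with $bG(\omega_0)\le(1-\eta)\gamma$. Then solutions of (4) satisfy*

$$\|x(t)\|\le C\|x(t_0)\|+C\gamma^{-1}\sup_{[t_0,t]}\|g\| . \tag{10}$$

*If $a_0>0$ is fixed small enough and $g=0$, then also*

$$|x(t)|_\xi\le Ce^{-ac(t-t_0)/4}\,|x(t_0)|_\xi . \tag{11}$$

*Proof. Short waves.* Let $R$ be the set where $|\Omega(k)+\Omega(2p-k)-2\omega_0|\le\delta$. For small $\delta$, $\Omega$ is bounded below on $R$, and $b\sqrt{\Omega(k)\Omega(2p-k)}\le(1-\eta/2)\gamma$ there. Take $k_0$ smaller than this lower bound. Split $z=z_h+z_l$ according to whether $\Omega(k)\ge k_0$ or $\Omega(k)<k_0$. From (5) we retain the terms

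$$\mathcal Az=\big(i(1+b)\Omega-\mu\big)z+\tfrac{ib}2\,1_R\,\Omega\,(e^{2i\theta'}\bar z).$$

Under $\dot z=\mathcal Az$, modes outside $R$ decay at rate $\mu$. For $k\in R$, the quantity $E=|\hat z(k)|^2/\Omega(k)+|\hat z(2p-k)|^2/\Omega(2p-k)$ satisfies

$$\dot E\le-\big(\gamma-b\sqrt{\Omega(k)\Omega(2p-k)}\big)E.$$

So the propagator of $\mathcal A$ is bounded by $Ce^{-\eta\gamma t/4}$, both in $\|\cdot\|_2$ and in $\|\cdot\|$, with $C$ independent of $k_0$.

Up to $O(\gamma^2)z$ and the source, the other terms in the equation for $z_h$ have the form $\gamma\,m(k)(e^{2ij\theta}z^\sharp)$. Here $m$ is bounded, $|j|\le1$, and $z^\sharp$ is $z$ or $\bar z$. Their frequency mismatches are $d(k)=2j\omega\pm\Omega(k-2jp)-\Omega(k)$, with the upper sign for $z$. All are bounded away from zero:

- For $z$ and $j=\pm1$, we have $|d|\ge2\omega-2\sin p$, because $|\Omega(k)-\Omega(k\mp2p)|\le\Omega(2p)$.
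- For $\bar z$ and $j=0$ or $j=-1$, we have $|d|\ge2k_0$ or $|d|\ge2\omega$, respectively.
- For $\bar z$ and $j=1$, only $k\notin R$ remains, so $|d|\ge\delta/2$.

Let $Mz$ be the sum of these terms with $m$ replaced by $m/(id)$. Then $\|M\|\le C_{k_0}\gamma$, and $y=z_h-Mz$ solves $\dot y=\mathcal Ay+O_{k_0}(\gamma^2)z+O(1)g$. Consequently

$$\|z_h(t)\|\le C\|z(t_0)\|+C_{k_0}\gamma\sup\|z\|+C\gamma^{-1}\sup\|g\|.$$

*Long waves.* Treat $qr+g$ as a source. The free flow does not increase $|\hat r(k)|^2+|\hat v(k)|^2$. The response kernel of mode $k$ is bounded by $\Omega(\Omega|h|+|\dot h|)$, where $\ddot h+\gamma\dot h+\Omega^2h=0$, $h(0)=0$ and $\dot h(0)=1$.

For $\Omega\ge\gamma$ the kernel is at most $C\Omega e^{-\gamma t/2}$. For $\Omega\le\gamma$ its time integral is at most $C$. Indeed, if $\Omega\le\gamma/2$, then $h\ge0$, $\int h=\Omega^{-2}$ and $\int|\dot h|=2\max h\le2/\gamma$. The range $\gamma/2\le\Omega\le\gamma$ is compact after rescaling time.

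The modes with $\Omega\le\gamma$ fill a set of measure $O(\gamma)$. Their $\ell^2$ norm is therefore at most $C\gamma^{1/2}$ times the supremum of the Fourier transform. Hence

$$\|z_l(t)\|\le C\|z(t_0)\|+C(1+k_0/\gamma)\sup\|qr+g\|.$$

Since $\|qr\|\le C\gamma\|z\|$, taking first $k_0$ and then $\gamma$ small proves (10).

*The weight.* Multiplying $x$ by the weight changes (4), with $g=0$, into

$$\dot r=(e^aS-1)v-acr,\qquad \dot v=(1-e^{-a}S^{-1})(r+qr)-(\gamma+ac)v.$$

The corresponding complex variable satisfies

$$\dot z=i\Omega(z+q\operatorname{Re}z)-\mu(z-\bar z)+a\big[(\cos\tfrac k2-c)z-\tfrac i2\Omega\bar z\big]+O(\gamma^2)z . \tag{12}$$

For $q=0$ and $a_0\le c/4$,

$$\tfrac12\tfrac d{dt}\|x\|_2^2=-ac\|x\|_2^2-\gamma\|v\|_2^2+2\sinh a\,\langle r,Sv\rangle\le-\tfrac{ac}2\|x\|_2^2 .$$

Apply this decay to $z_l$, whose source has norm at most $C(k_0+a)\gamma\|z\|_2$. Apply the short-wave argument to $z_h$, with the bracket in (12) as a source. For small $a_0$, the quantity $N=\sup_t e^{ac(t-t_0)/4}\|z(t)\|_2$, taken over any finite interval, satisfies

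$$N\le C\|z(t_0)\|_2+\big[Ca_0+C(k_0+a)/a_0+C_{k_0}\gamma\big]N.$$

Choosing $a_0$, $k_0$ and $\gamma$ small, in this order, gives (11). ∎

*Proof of Theorem 1.* By construction, $bG/\gamma=(f/f_{cr})^2(1+O(\gamma))$.

(i) The difference $w=x-x_\infty$ solves (4) with $q=q_\infty$ and $\|g\|\le C(\gamma^{1/2}\|w\|^2+\|w\|^3)$. Estimate (10) and a continuity argument give the claim.

(ii) Write $q_\infty=\sum q_je^{2ij\theta}$ and look for $r=e^{\lambda t+ikn}\sum\rho_je^{2ij\theta}$. Set $\Omega_j=\Omega(k+2jp)$ and $\lambda_j=\lambda+2ij\omega$. The equation $\ddot r+\gamma\dot r=\Delta(r+q_\infty r)$ becomes

$$d_j\rho_j+\Omega_j^2\sum_{l\ne j}q_{j-l}\rho_l=0,\qquad d_j=\lambda_j^2+\gamma\lambda_j+(1+q_0)\Omega_j^2 .$$

The frequency sum is strictly monotone on each of its two branches. We can therefore choose $k$ with $\sqrt{1+q_0}\,(\Omega_0+\Omega_1)=2\omega$ and $\sqrt{\Omega_0\Omega_1}\to G$. Put $\lambda=-i\sqrt{1+q_0}\,\Omega_0+\gamma(\nu-\frac12)$. Let $\nu$ range over a small fixed disc, contained in $\operatorname{Re}\nu>\frac12$, about $\nu_*=b\sqrt{\Omega_0\Omega_1}/(2\gamma)$. Then

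$$d_0=-2i\gamma\nu\Omega_0+O(\gamma^2),\qquad d_1=2i\gamma\nu\Omega_1+O(\gamma^2).$$

For $j\ne0,1$, the imaginary part of $d_j$ gives $|d_j|\ge\gamma/C$. Consider two consecutive indices, both $\le0$ or both $\ge1$. Between them $|\operatorname{Im}\lambda_j|$ changes by $2\omega$, while $\Omega_j$ changes by at most $2\sin p<2\omega$. So at least one of the two $|d_j|$ exceeds $1/C$. In particular this holds for $d_{-1}$ and $d_2$.

It follows that the matrix $K=(\Omega_j^2q_{j-l}/d_j)_{j\ne l}$ on $\ell^1(\mathbb Z\setminus\{0,1\})$ satisfies $\|K\|\le C$ and $\|K^2\|\le C\gamma$. Thus $(1+K)^{-1}$ is uniformly bounded. The $\rho_j$ with $j\neq 0,1$ are then $O(\gamma)(|\rho_0|+|\rho_1|)$ in $\ell^1$, and they contribute $O(\gamma^2)$ to the equations for $j=0,1$. The remaining $2\times2$ determinant is analytic in $\nu$ and equals

$$4\gamma^2\Omega_0\Omega_1(\nu^2-\nu_*^2)+O(\gamma^3).$$

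Rouché's theorem provides a zero $\nu=\nu_*+O(\gamma)$, which has the stated growth rate. ∎

For comparison, Eqs. (14) and (15) of Ref. [4] give, at leading order in $\gamma$,

$$f_{cr}^{RW}=\frac{|\omega^2-\omega_p^2|}{\omega_p}\left(\frac{4\gamma\omega|\cos p|}{3|\omega^2-2\sin^2p|}\right)^{1/2}. \tag{13}$$

This agrees with (9) as $p\to\pi$ or $\omega\to\omega_p$, but not in general. For example, (13) diverges at $\omega=\sqrt2\sin p$, where (9) is finite. The reason is that dropping the inertial terms replaces the resonance condition by $\Omega(k)^2+\Omega(2p-k)^2=2\omega^2$. For $p<\pi/2$, Theorem 1 also shows that umklapp pairs destabilize the wave in the range $\omega_p<\omega<2c$, where no normal pair is resonant.

## 3. Travelling multibreathers

We now drive the chain close to resonance. Fix $\zeta,F$ and set

$$\varepsilon=2\sqrt{\gamma/\omega_p},\qquad\omega=\omega_p+\mu\zeta,\qquad f=\gamma\varepsilon F/\sqrt3,\qquad X=\varepsilon(n+ct-\xi). \tag{14}$$

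In the slow time $\tau=\mu t$, the envelope equation is

$$\Psi_\tau=i\Psi_{XX}-i\zeta\Psi+i|\Psi|^2\Psi-\Psi+F . \tag{15}$$

Since $\Omega(mp)<m\omega_p$ for $m\ge3$, the higher harmonics in (3) are $O(|A|^3)$. With $A=\varepsilon\Phi/\sqrt3$, the first harmonic gives $(\zeta-i)\Phi-|\Phi|^2\Phi+iF=O(\varepsilon^2)$. Each nondegenerate constant solution $\phi_\infty$ of (15) therefore yields a $p$-mode with $\Phi=\phi_\infty+O(\varepsilon^2)$. Moreover $G(\omega_p)=\omega_p$, so $bG/\gamma\to|\phi_\infty|^2$. Thus Lemma 1 applies whenever $|\phi_\infty|<1$.

We call a nonconstant stationary solution $\phi=\phi_\infty+\psi$ of (15) a *stable pulse* if $\psi,\psi'\to0$ at infinity, $|\phi_\infty|<1$, and the real-linear operator

$$LZ=i\big(Z''-\zeta Z+2|\phi|^2Z+\phi^2\bar Z\big)-Z \tag{16}$$

on $L^2(\mathbb R)$ has no spectrum in $\operatorname{Re}\lambda\ge0$ except an algebraically simple eigenvalue $0$.

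Such pulses exist by the following result of Bengel [10] (for $N=1$) and Bengel and de Rijk [11, Secs. 2–3]. Let $\zeta_0,F_0>0$ satisfy $8\zeta_0<\pi^2F_0^2$, and let $N\ge1$. For small $\nu>0$, the equation

$$iu_t=-u_{xx}+\zeta_0u-|u|^2u+i\nu(F_0-u)$$

has stationary solutions on $\mathbb R$ that consist of $N$ well-separated solitons on a constant background of size $O(\nu)$. Their spectrum lies in the open left half-plane, apart from a simple eigenvalue $0$. Then $\phi(X)=\nu^{-1/2}u(\nu^{-1/2}X)$ is a stable pulse with $N$ peaks, for $\zeta=\zeta_0/\nu$ and $F=F_0/\sqrt\nu$, and $|\phi_\infty|=O(\sqrt\nu)$.

**Theorem 2.** *Let $0<p<\pi$ and let $\phi$ be a stable pulse. There are positive constants $a_0,\delta_0,\eta_0,C$ such that the following holds for small $\gamma$ and the parameters (14). Equation (1) has a family of solutions $y^s$, $s\in\mathbb R$, defined for all $t\in\mathbb R$, with a common velocity $V=-\cos(p/2)+O(\gamma)$.*

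*(i) The strain $r$ of $y^s$ satisfies*

$$\sup_{t\in\mathbb R}\Big\|r(t)-r_\infty(t)-\frac{\varepsilon}{\sqrt3}\operatorname{Re}\big[\psi(\varepsilon(n-Vt-s))\,e^{i\theta}\big]\Big\|_2\le C\varepsilon^{3/2}. \tag{17}$$

*(ii) Let $x(0)=y^s(0)+w_0$. Put $h=\|e^{-a(n-s)}w_0\|_2$ and suppose that $\|w_0\|+h\le\delta_0\varepsilon$. Then there is $s'$ such that, for all $t\ge0$,*

$$\|x(t)-y^{s'}(t)\|\le C(\|w_0\|+h+\varepsilon^{3/2}), \tag{18}$$

$$\big\|e^{-a(n-Vt-s')}\big(x(t)-y^{s'}(t)\big)\big\|_2\le Ch\,e^{-\eta_0\gamma t}. \tag{19}$$

The localized term in (17) has height of order $\varepsilon$ and $\ell^2$ norm of order $\varepsilon^{1/2}$, so it dominates the error. Together with the pulses just quoted, the theorem gives stable travelling multibreathers with any number of peaks, for every $0<p<\pi$.

**Approximate solutions.** Let $L_\infty$ be the operator (16) with $\phi_\infty$ in place of $\phi$. It satisfies $\operatorname{Re}\langle Z,L_\infty Z\rangle\le-(1-|\phi_\infty|^2)\|Z\|_{L^2}^2$. So $\phi_\infty$ is nondegenerate, and it is a hyperbolic equilibrium of the stationary equation. Let $Y$ be the adjoint null vector of $L$ with $\operatorname{Re}\langle Y,\phi'\rangle=1$. By hyperbolicity, $\psi$, $Y$ and all their derivatives are $O(\chi)$, where $\chi=e^{-\sigma|X|}$ for some $\sigma>0$.

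Define $x^\xi=(r^\xi,v^\xi)=x[W^\xi]$, where

$$W^\xi=W_\infty-\frac{\varepsilon\operatorname{Re}[\psi(X)e^{i\theta}]}{\sqrt3\,\omega_p^2}+\frac{\varepsilon^3\operatorname{Re}[(\phi(X)^3-\phi_\infty^3)e^{3i\theta}]}{12\sqrt3\,(\Omega(3p)^2-9\omega_p^2)} .$$

Because $c=\Omega'(p)$, Taylor expansion gives

$$(\partial_t^2+\gamma\partial_t-\Delta)(\psi e^{i\theta})=2\omega_p\mu\,(\psi''-\zeta\psi+i\psi)e^{i\theta}+O(\varepsilon^3\chi).$$

At order $\varepsilon^3$ in (2), the first harmonic thus cancels by (15), and the third cancels by the last term of $W^\xi$. Writing $g^\xi$ for the residual of $W^\xi$ in (2), we obtain

$$r^\xi=r_\infty+\tfrac\varepsilon{\sqrt3}\operatorname{Re}[\psi e^{i\theta}]+O(\varepsilon^2\chi),\qquad g^\xi=O(\varepsilon^4\chi),\qquad\partial_\xi g^\xi=O(\varepsilon^5\chi). \tag{20}$$

Put $[w]_\xi=\|w\|+|w|_\xi$. We shall use the bounds $[\chi]_\xi\le C\varepsilon^{-1/2}$ and $\|\chi w\|\le C|w|_\xi$. Multiplication by $r^\xi$ has norm $O(\varepsilon)$ in $\|\cdot\|$, since $r^\xi$ is an integrable superposition of plane waves.

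The translation mode and its dual functional are

$$e^\xi=-\sqrt3\,\varepsilon^{-3/2}\partial_\xi x^\xi,\qquad\ell^\xi(x)=\varepsilon^{1/2}\operatorname{Re}\sum_n\overline{Y(X)e^{i\theta}}\,(r_n+e^{ip/2}v_n).$$

Both are uniformly bounded with respect to $|\cdot|_\xi$, and their $\xi$-derivatives are $O(\varepsilon)$. The combination $r+e^{ip/2}v$ formed from $e^\xi$ equals $\varepsilon^{1/2}\phi'e^{i\theta}$, plus a packet with carrier $e^{-i\theta}$, plus $O(\varepsilon^{3/2}\chi)$. Since $2p\notin2\pi\mathbb Z$, it follows that $\ell^\xi(e^\xi)=1+O(\varepsilon)$.

**Linear dynamics near the pulse.** The next lemma shows that every direction except translation is contracted. It covers all phonons, including those outside the range of the envelope equation.

**Lemma 2.** *For every $\kappa>0$ there are $T,\delta>0$ such that the following holds for small $\gamma$, uniformly in $t_0$ and $\xi$. Let $t_1=t_0+T/\mu$ and $|q-3(r^\xi)^2|\le\delta\varepsilon^2$ on $[t_0,t_1]$. Then solutions of (4) with $g=0$ satisfy*

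$$\big|x(t_1)-\ell^\xi(x(t_0))\,e^\xi(t_1)\big|_\xi\le\kappa\,|x(t_0)|_\xi .$$

*Proof.* In (12), every term except $i\Omega z$ has norm $O(\gamma)$. By Gronwall's inequality the propagator is bounded by $C_T$, and changing $q$ by $\delta\varepsilon^2$ changes it by at most $C_T\delta$. So we may take $q=3(r^\xi)^2$. By (20), $e^\xi(t_0)$ then evolves into $e^\xi(t_1)$ up to an error $C_T\varepsilon$.

It remains to consider a sequence $\gamma\to0$, with arbitrary $t_0$ and $\xi$, along which $|x(t_0)|_\xi\le1$ and $\ell^\xi(x(t_0))=0$. We show that

$$\limsup|x(t_1)|_\xi\le C(1+T)e^{-\eta T}, \tag{21}$$

with $C,\eta>0$ independent of $T$.

*Local smoothing.* Write the solution of (12) as $z_n=\varepsilon^{1/2}Z_\varepsilon(X,\tau)e^{i\theta}$, with $\tau=\mu(t-t_0)$. We require the Fourier transform of $Z_\varepsilon$ to be supported in the band $0<p+\varepsilon K<2\pi$. This defines an isometry from $\ell^2$ into $L^2(\mathbb R)$, and

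$$\partial_\tau Z_\varepsilon=i\Lambda_\varepsilon(K)Z_\varepsilon+H_\varepsilon,\qquad\Lambda_\varepsilon=\frac{\Omega(p+\varepsilon K)-\omega-c\varepsilon K}\mu,\qquad\|H_\varepsilon\|_{L^2}\le C_T .$$

Here $\Lambda_\varepsilon\to-K^2-\zeta$ locally uniformly. On the whole band $|\Lambda_\varepsilon'|\ge|K|/C$, because $|\cos(k/2)-c|\ge|k-p|/C$ on $(0,2\pi)$.

Let $P_{>M}$ project onto $|K|>M$. On each half-line, change variables from $K$ to $\Lambda_\varepsilon$ and apply Plancherel's theorem in $\tau$. With Duhamel's formula this gives

$$\sup_X\int_0^T|P_{>M}Z_\varepsilon(X,\tau)|^2\,d\tau\le C_T/M . \tag{22}$$

The same bound holds for $\varepsilon\partial_XZ_\varepsilon$. By Sobolev's inequality on cells of length $\varepsilon$, the corresponding part $z_{>M}$ of $z$ satisfies $\int_0^T\|\chi z_{>M}\|_2^2\,d\tau\le C_T/M$.

*Decay for the envelope equation.* Estimate (22) also holds for $Z=e^{\tau L}Z(0)$, whose symbol is $-K^2-\zeta$. Hence, if $Z(0)$ tends weakly to zero, then $\chi Z\to0$ in $L^2([0,1]\times\mathbb R)$. By Duhamel's formula, $e^L-e^{L_\infty}$ is compact. The essential spectral radius of $e^L$ is therefore less than one. The spectral hypothesis and the spectral mapping theorem for eigenvalues now give

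$$\|e^{\tau L}Z\|_{L^2}\le Ce^{-\eta\tau}\|Z\|_{L^2}\qquad\text{whenever }\operatorname{Re}\langle Y,Z\rangle=0. \tag{23}$$

*The weak limit.* Pairings of $Z_\varepsilon$ with band-limited functions are uniformly Lipschitz in $\tau$. Along a subsequence, $Z_\varepsilon(\tau)$ thus converges weakly to some $Z(\tau)$ for every $\tau$.

To identify $Z$, test (12) against $\varepsilon^{1/2}Y_1(X)e^{i\theta}$, with $Y_1$ a band-limited Schwartz function. On this packet, $\Omega$ and $\cos(k/2)$ act as $\omega_p$ and $c$ up to $O(\varepsilon)$. Also,

$$q=\tfrac{\varepsilon^2}4\big(2|\phi|^2+\phi^2e^{2i\theta}+\bar\phi^2e^{-2i\theta}\big)+O(\varepsilon^3).$$

Since $\mu=\omega_p\varepsilon^2/8$, we obtain the weak form of $Z_\tau=LZ$, up to $o(1)$ and finitely many oscillating terms. These are pairings $B=\langle\varepsilon^{1/2}Y_2(X)e^{im\theta},z\rangle$ or their conjugates, with $Y_2$ a Schwartz function and $m\in\{-1,3,-3\}$.

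By (12), $\dot B=i(\Omega(mp)-m\omega)B+O(\varepsilon)$. As $\Omega(mp)\ne m\omega_p$, integrals of $B$ with respect to $\tau$ are $O(\varepsilon)$. Thus $Z(\tau)=e^{\tau L}Z(0)$. In addition, $\ell^\xi(x(t_0))\to\operatorname{Re}\langle Y,Z(0)\rangle$, because $a/\varepsilon\to0$. So (23) applies to $Z$.

*Conclusion.* We have $q-q_\infty=O(\varepsilon^2\chi)$. After decreasing $\eta$ if necessary, Duhamel's formula and (11) give

$$\|z(T)\|_2\le Ce^{-\eta T}+C\int_0^Te^{-\eta(T-\tau)}\|\chi z(\tau)\|_2\,d\tau .$$

The part $z_{>M}$ contributes at most $C_TM^{-1/2}$. The remaining part of $Z_\varepsilon$ is uniformly bounded and Lipschitz in $X$, and converges pointwise. For this part, the limit of $\|\chi z\|_2$ is at most $\|Z(\tau)\|_{L^2}\le Ce^{-\eta\tau}$. Letting $\gamma\to0$ and then $M\to\infty$ proves (21). ∎

**Position and trapping.** Suppose that $[x-x^{\xi_0}]_{\xi_0}=O(\varepsilon)$. For $\varepsilon|\xi-\xi_0|$ small, the function $\xi\mapsto\ell^\xi(x-x^\xi)$ has a positive derivative comparable to $\varepsilon^{3/2}$. It therefore has a unique zero $\xi$ there, which we call the *position* of $x$. It satisfies

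$$\varepsilon^{3/2}|\xi-\xi_0|+|x-x^\xi|_\xi\le C|x-x^{\xi_0}|_{\xi_0},\qquad[x-x^\xi]_\xi\le C[x-x^{\xi_0}]_{\xi_0}. \tag{24}$$

The position depends continuously on $x$ and $t$. It does not depend on the choice of $\xi_0$, because $\|x^{\xi}-x^{\xi'}\|_2\ge C^{-1}\varepsilon^{1/2}\min(1,\varepsilon|\xi-\xi'|)$.

From now on, $\kappa$ is fixed small relative to the constants in (24) and to the bounds on $e^\xi$ and $\ell^\xi$. We take $T$ from Lemma 2 and put $t_j=t_0+jT/\mu$.

**Lemma 3.** *Suppose that $[x(t_0)-x^{\xi_0}(t_0)]_{\xi_0}=d$, with $d/\varepsilon$ small enough, and put $\mathcal D=d+\varepsilon^{3/2}$. Then the solution exists for all $t\ge t_0$, and its position $\xi(t)$ satisfies*

$$[x(t)-x^{\xi(t)}(t)]_{\xi(t)}\le C\mathcal D,\qquad|\xi(t)-\xi(t')|\le C\varepsilon^{-3/2}\mathcal D\quad\text{for }|t-t'|\le T/\mu .$$

*Proof.* Let $\xi_j$ be the position at $t_j$, and let $h_j=|x(t_j)-x^{\xi_j}(t_j)|_{\xi_j}$. We show by induction that $\|x(t_j)-x^{\xi_j}(t_j)\|\le K\mathcal D$, where $K$ is chosen below.

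On $[t_j,t_{j+1}]$, the difference $w=x-x^{\xi_j}$ solves (4) with $q=r^2+rr^{\xi_j}+(r^{\xi_j})^2$ and $g=-g^{\xi_j}$. Gronwall's inequality gives $\|w\|\le C_K\mathcal D$. If $\mathcal D/\varepsilon$ is small, Lemma 2 applies. Together with (20) and (24), it yields

$$h_{j+1}\le\tfrac12h_j+C\varepsilon^{3/2}.$$

Hence $|w|_{\xi_j}\le C\mathcal D$ on each interval, and $|\xi_{j+1}-\xi_j|\le C\varepsilon^{-3/2}\mathcal D$. These constants do not depend on $K$.

Interpolate the $\xi_j$ by a $C^2$ function $\tilde\xi$ such that $\dot{\tilde\xi}(t_j)=0$ and $|\dot{\tilde\xi}|+|\ddot{\tilde\xi}|\le C\gamma\varepsilon^{-3/2}\mathcal D$. Since $\partial_\xi W^\xi=O(\varepsilon^2\chi)$, the residual $\tilde g$ of $\tilde W=W^{\tilde\xi(t)}$ in (2) satisfies $\|\tilde g\|\le C\gamma\mathcal D$.

The difference $\tilde w=x-x[\tilde W]$ coincides with $x-x^{\xi_j}$ at each $t_j$. It obeys $|\tilde w|_{\tilde\xi}\le C\mathcal D$ and $\|\tilde w\|\le C_K\mathcal D$. Let $\rho$ be its strain component and let $\tilde r=\Delta\tilde W$. Then $\tilde w$ solves (4) on $[t_0,t_{j+1}]$ with $q=q_\infty$ and

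$$g=3(\tilde r^2-r_\infty^2)\rho+3\tilde r\rho^2+\rho^3-\tilde g .$$

The first term is $O(\varepsilon^2\chi)\rho$, so the weighted norm controls it. Thus $\|g\|\le C\gamma\mathcal D+C_K\varepsilon\mathcal D^2$, and (10) gives

$$\|\tilde w\|\le C_1\mathcal D+C_K\mathcal D^2/\varepsilon,$$

with $C_1$ independent of $K$. Taking $K=2C_1$ and $\mathcal D/\varepsilon$ small closes the induction. The bounds at intermediate times follow from (24). ∎

**Comparison of two solutions.** Fix a small $\delta_1>0$. Call a solution *trapped* on a time interval if, at each time in it, $[x-x^\xi]_\xi\le\delta_1\varepsilon$ for some $\xi$. By Gronwall's inequality and (24), the position of a trapped solution changes by $O(\varepsilon^{-1/2})$ over a time $T/\mu$.

Let $x$ and $y$ be trapped, with positions $\xi_j$ and $\xi_j'$ at $t_j$. Define

$$d_j=x(t_j)-y(t_j),\qquad\alpha_j=\ell^{\xi_j}(d_j),\qquad\beta_j=|d_j-\alpha_je^{\xi_j}|_{\xi_j},\qquad s_j=\varepsilon|\xi_j-\xi_j'| .$$

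The difference $x-y$ solves (4) with $g=0$ and $q=r_x^2+r_xr_y+r_y^2$. If $s_j\le\delta_1$, this potential is within $C\delta_1\varepsilon^2$ of $3(r^{\xi_j})^2$ on $[t_j,t_{j+1}]$. Replacing $\xi_j$ by $\xi_{j+1}$ changes $e^\xi$, $\ell^\xi$ and the norm by relative amounts $O(\varepsilon^{1/2})$. Lemma 2 therefore gives

$$|\alpha_{j+1}-\alpha_j|+\beta_{j+1}\le\tfrac1{10}(|\alpha_j|+\beta_j). \tag{25}$$

In particular, $\beta_j\le|\alpha_j|$ implies $\beta_{j+1}\le|\alpha_{j+1}|/4$.

**Lemma 4.** *Suppose that $s_J\le\delta_1$ and $|\alpha_J|\le\beta_J$. Then at every $t_j\le t_J$ in the common trapping interval,*

$$s_j\le C\varepsilon^{1/2},\qquad|\alpha_j|\le\beta_j\le C\varepsilon,$$

*and $\beta_{j+1}\le\beta_j/5$ for $j<J$. If both solutions are trapped for all times, they coincide.*

*Proof.* For $s_j\le\delta_1$, Taylor expansion of $x^{\xi_j}-x^{\xi_j'}$ gives

$$|\alpha_j|\ge C^{-1}\varepsilon^{1/2}s_j-C(\varepsilon^{1/2}s_j^2+\varepsilon),\qquad\beta_j\le C(\varepsilon^{1/2}s_j^2+\varepsilon).$$

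So $|\alpha_j|\le\beta_j$ forces $s_j\le C\varepsilon^{1/2}$ and $\beta_j\le C\varepsilon$. Then $s_{j-1}\le\delta_1$, and (25) applies to the preceding step. It excludes $\beta_{j-1}<|\alpha_{j-1}|$, and hence gives $\beta_j\le\beta_{j-1}/5$. Now induct backwards. If the induction continues indefinitely, then $\beta_J=\alpha_J=0$, so $x=y$. ∎

*Proof of Theorem 2. Existence.* Let $\mathcal M$ be the set of solutions that are trapped for all $t\in\mathbb R$. Fix $t_0$ and $\xi_*$, and start a solution exactly at $x^\xi$ at time $t_{-j}$. By Lemma 3, its position at $t_0$ is a continuous function of $\xi$ that differs from $\xi$ by at most $Cj$. So some $\xi$ gives the position $\xi_*$ at $t_0$.

Let $j\to\infty$. By the Arzelà–Ascoli theorem, a subsequence converges at every site, locally uniformly in time, to a solution of (1). The norms (6) are lower semicontinuous under this convergence, and the equation defining the position passes to the limit. The limit thus belongs to $\mathcal M$, has position $\xi_*$ at $t_0$, and obeys the bounds of Lemma 3 with $\mathcal D=\varepsilon^{3/2}$.

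Two members of $\mathcal M$ with the same position at some time have $\alpha=0$ there, so they coincide by Lemma 4. Hence all members obey these bounds, and their positions never cross. Let $y^s$ be the member with position $s$ at time $0$.

*Velocity.* Write $\xi_y(t)$ for the position of $y\in\mathcal M$, and let $P=2\pi/\omega$. For each integer $j$, choose $t'\in[0,P)$ with $\omega t'\equiv pj\pmod{2\pi}$. Then $y_{n-j}(t+t')$ again belongs to $\mathcal M$. Its position is $\xi_y(t+t')+j-ct'=\xi_y(t)+j+O(1)$, uniformly in $j$ and $t$.

At time $0$, any other member $y'$ lies between two such translates whose indices differ by $O(1)$. Since positions never cross,

$$\xi_{y'}(t)-\xi_y(t)=\xi_{y'}(0)-\xi_y(0)+O(1)\qquad\text{for all }t .$$

Take $y'(t)=y(t+mP)$. It follows that $m\mapsto\xi_y(mP)-\xi_y(0)$ is additive up to a bounded error, and hence linear up to a bounded error. Thus

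$$\xi_y(t)=\xi_y(0)+V_1t+O(1),$$

with the same $V_1$ for all members. Lemma 3 gives $V_1=O(\gamma)$. Put $V=V_1-c$. A shift of $\xi$ by $O(1)$ changes $x^\xi$ by $O(\varepsilon^{3/2})$ in $\ell^2$, so (20) yields (17).

*Stability.* Take $t_0=0$. For small $\delta_0$, Lemma 3 shows that $x$ is trapped for $t\ge0$. Let $y_J\in\mathcal M$ have the same position as $x$ at $t_J$. Lemma 4 gives

$$|x(t_j)-y_J(t_j)|_{\xi_j}\le C\,5^{-j}\beta_0,\qquad0\le j\le J .$$

We claim that $\beta_0\le Ch$. Write $x(0)-y_J(0)=w_0+b_0$, where $b_0=y^s(0)-y_J(0)$. The positions of the three solutions at time $0$ agree to $O(\varepsilon^{-1/2})$.

If $b_0\ne0$, Lemma 4 shows that the pair $(y^s,y_J)$ has $\beta<|\alpha|$ at $t_{-1}$. By (25), it then has $\beta\le|\alpha|/4$ at time $0$. With components taken at the position of $x$, this implies $\beta(b_0)\le|\alpha(b_0)|/2$. Since $|\alpha_0|\le\beta_0$,

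$$|\alpha(b_0)|-Ch\le|\alpha_0|\le\beta_0\le\tfrac12|\alpha(b_0)|+Ch,$$

and the claim follows.

By the compactness argument used above, a subsequence of the $y_J$ converges to some $y^{s'}$. Fatou's lemma gives (19) at the times $t_j$, and Gronwall's inequality gives it in between. The weights centred at the two positions are equivalent, because $a\varepsilon^{-1/2}\to0$.

Finally, let $\mathcal D=\|w_0\|+h+\varepsilon^{3/2}$. By Lemma 3, (19) and (24), the positions of $x$ and $y^{s'}$ differ by at most $C\varepsilon^{-3/2}\mathcal D$ at all times. A second use of Lemma 3 gives (18). ∎

## 4. Conclusions

We have established both phenomena described in Ref. [4] for the full equations of motion of the infinite chain, at weak damping and for every wavenumber $0<p<\pi$. The critical forcing of the $p$-mode is given to leading order by (9), which replaces the rotating-wave value (13). Near resonance, each stable pulse of the driven, damped NLS equation yields exact travelling multibreathers. They keep their shape for all times, stay within a bounded number of sites of uniform motion, and are asymptotically stable. Their velocity differs from the group velocity by $O(\gamma)$, in line with the speeds measured in Ref. [4].

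The results have definite limits. Theorem 1 does not cover $\omega\le\sin p$, and it does not describe the pattern that forms above threshold. Theorem 2 concerns small amplitudes, so it does not reach the high peaks simulated in Ref. [4] at $\omega=2.05$, nor their formation from a chain at rest. Exponential convergence is proved in a weighted norm. Far behind the breather, where long waves relax diffusively, we obtain only the uniform bound (18).

## References

[1] E. Fermi, J. Pasta, S. Ulam, Los Alamos Report LA-1940 (1955).

[2] T. Cretegny, T. Dauxois, S. Ruffo, A. Torcini, Physica D 121 (1998) 109.

[3] R. Khomeriki, S. Lepri, S. Ruffo, Phys. Rev. E 64 (2001) 056606.

[4] R. Khomeriki, S. Lepri, S. Ruffo, Excitation of travelling multibreathers in anharmonic chains, arXiv:nlin/0203002.

[5] T. Dauxois, R. Khomeriki, S. Ruffo, Eur. Phys. J. Special Topics 147 (2007) 3.

[6] M. Fečkan, M. Pospíšil, V. M. Rothos, H. Susanto, J. Dyn. Differ. Equ. 25 (2013) 795.

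[7] G. Iooss, G. James, Chaos 15 (2005) 015113.

[8] G. Schneider, Appl. Anal. 89 (2010) 1523.

[9] F. T. Akbar, B. E. Gunara, H. Susanto, Justification of the Lugiato–Lefever model from a damped driven $\phi^4$ equation, arXiv:1810.10630.

[10] L. Bengel, Stability of solitary wave solutions in the Lugiato–Lefever equation, arXiv:2312.08205.

[11] L. Bengel, B. de Rijk, Existence and stability of soliton-based frequency combs in the Lugiato–Lefever equation, arXiv:2502.03189.

[12] J. L. Marín, F. Falo, P. J. Martínez, L. M. Floría, Phys. Rev. E 63 (2001) 066603.

[13] H. Suhl, J. Phys. Chem. Solids 1 (1957) 209; K. Hasselmann, J. Fluid Mech. 30 (1967) 737.

[14] R. L. Pego, M. I. Weinstein, Commun. Math. Phys. 164 (1994) 305; G. Friesecke, R. L. Pego, Nonlinearity 15 (2002) 1343.

[15] C. E. Kenig, G. Ponce, L. Vega, Indiana Univ. Math. J. 40 (1991) 33.

[16] M. Cannone, G. Karch, J. Differential Equations 197 (2004) 247.

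[17] J. Mallet-Paret, G. R. Sell, J. Amer. Math. Soc. 1 (1988) 805.
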